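\documentclass[oneside,11pt]{amsart}

\usepackage[a4paper,width=170mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pt}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vare}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of unconditional uniqueness]
{A short proof of unconditional uniqueness for the cubic nonlinear Schr\"odinger equation in $H^{1/2}(\T^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Zheng recently proved that the cubic nonlinear Schr\"odinger equation on $\T^3$ has at most one distributional solution in $C_tH^{1/2}_x$ with given initial data. We give a short proof of their theorem. The main step, an \textit{a priori} bound in $L^2_tL^6_x$, is reduced to a single absorption. The frequencies below a cutoff $K$ are measured in $L^2_tL^6_x$, those above it in $L^2_tB^{-1}_{\infty,\infty}$ with the weight $K^{1/2}$, and the nonlinearity is split according to which part of the solution is pointwise larger. Uniqueness then follows by comparison with a finite-dimensional Galerkin flow. The proof uses no modulation decomposition, Lorentz space, fractional Leibniz rule, symplectic structure or local well-posedness theorem.
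\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{cnls}
(i\pt_t+\Delta)u=F(u),\qquad F(u)=\mu|u|^2u,\qquad \mu=\pm1,
\end{equation}
on $\T^3=\R^3/(2\pi\Z)^3$. Its purpose is to give a simpler proof of the following theorem of Luo and Zheng \cite{LZtorus}.

\begin{theorem}\label{main thm}
Let $u,v\in C(I;H^{1/2}(\T^3))$ solve \eqref{cnls} in the sense of distributions on an interval $I\subset\R$. If $u$ and $v$ agree at one time $t_0\in I$, then they agree on all of $I$.
\end{theorem}

\subsection{Historical background}
Local well-posedness at low regularity usually gives uniqueness only among solutions with a finite auxiliary space-time norm. Kato \cite{Kato} asked when this condition can be dropped, and called the resulting property unconditional. On $\R^d$ his results were extended by Furioli and Terraneo \cite{FT}, who estimated the difference of two solutions in Besov spaces of negative order.

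For the cubic equation in three dimensions, $H^{1/2}$ is critical for scaling. It is also the weakest Sobolev space that embeds in $L^3$, so $F(u)$ is initially known only to be integrable in $x$. On $\R^3$ this endpoint was settled by Luo and Zheng \cite{LZeuclid}. They observed that the Duhamel operator maps $L^\infty_tL^1_x$ into $L^\infty_t\dot B^{-1}_{\infty,\infty}$, and that this matches the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}. They handled the remaining terms by a second Duhamel iteration.

\subsection{Methods in the periodic setting}
On a torus, waves of frequency $N$ obey the Euclidean dispersive estimate only for times of order $N^{-1}$, see Burq, G\'erard and Tzvetkov \cite{BGT}. On longer intervals one has the Strichartz estimates of \cite{Bourgain,BD,KV}, which lead to conditional well-posedness at critical regularity \cite{HTT,KV,Lee}. Unconditional results have been obtained by normal form reductions \cite{GKO,Kishimoto} and through the Gross--Pitaevskii hierarchy \cite{HS,CH19,CH22}. For the energy-critical equations, Chen, Holmer and Shen \cite{CHS} recently replaced the hierarchy by a stability estimate for the strong flow in $H^{-1}$. In that setting Sobolev embedding already puts the nonlinearity in $H^{-1}$. In ours it does not put $F(u)$ in $H^{-1/2}$, and this is the main difficulty.

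The proof of Theorem \ref{main thm} in \cite{LZtorus}, the only earlier one that we know, has two steps. The first and longer one shows that every solution lies in $L^2_{t,\mathrm{loc}}L^6_x$. It decomposes the solution in modulation and estimates the high-modulation operator in both Lebesgue and Lorentz spaces, by cutting up its kernel and periodizing Euclidean bounds. With the help of fractional product rules in Lorentz spaces, it then identifies the fixed points of two contractions. The second step compares the solution with a truncated flow in $H^{-1/2}$. It relies on the critical local theory, made uniform in the truncation, and on the symplectic form.

\subsection{Strategy of the proof}
We keep the two-step plan of \cite{LZtorus} and replace the argument for the first step. The short-time Strichartz estimates and H\"older's inequality suggest that
\[
\|u\|_{L^2_tL^6_x}\lesssim \|u\|_{L^\infty_tH^{1/2}_x}+\|u\|^2_{L^\infty_tL^3_x}\|u\|_{L^2_tL^6_x}.
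\]
The last coefficient becomes small once the low frequencies are removed. The term still cannot be absorbed, because it is not known to be finite. We therefore work with
\begin{equation}\label{def X}
X_K(u)=\|u_{\le K}\|_{L^2_tL^6_x}+K^{1/2}\|m_K(u)\|_{L^2_t},
\qquad m_K(f)=\sup_{N>K}N^{-1}\|f_N\|_{L^\infty_x},
\end{equation}
where subscripts denote Littlewood--Paley pieces. This quantity is finite by Bernstein's inequality, and it is enough to bound it uniformly in $K$.

A linear estimate controls $X_K(u)$ when the forcing is a sum of a term in $L^2_tL^{6/5}_x$ and a term in $L^2_tL^1_x$, the latter at the cost of $K^{1/2}$. The pointwise inequality
\[
|F(u)|\le 8\max\{|u_{\le K}|^3,\ |u_{>K}|^3\}
\]
provides such a splitting, with no mixed terms. H\"older's inequality bounds the first piece by the first half of $X_K(u)$, and the refined Sobolev inequality bounds the second piece by the second half. Both bounds come with a small constant, so we can absorb.

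The combination of $L^1$, $B^{-1}_{\infty,\infty}$ and the refined Sobolev inequality is taken from \cite{LZeuclid}. Summing Strichartz estimates over intervals of length $N^{-1}$ goes back to \cite{BGT,KoTz}. What is new here is the family of norms \eqref{def X}, its linear estimate, and the pointwise splitting that closes it.

The second step is a streamlined version of the comparison in \cite[Section 2]{LZtorus}, which is an instance of the Alekseev--Gr\"obner formula \cite[Section I.14]{HNW}. We compare both solutions with the same finite-dimensional flow, so no limiting flow has to be constructed. The linearized flow is bounded in $H^{-1/2}$ directly, by a high--low argument like the one used in $H^{-1}$ in \cite{CHS}.

Apart from textbook harmonic analysis, we quote only two results, both linear: the abstract endpoint theorem of Keel and Tao \cite{KT}, and the scale-invariant Strichartz estimate on $\T^3$ \cite{BD,KV}.

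\subsubsection*{Outline of the paper}
Section \ref{sec2} deduces Theorem \ref{main thm} from two propositions. Section \ref{sec3} proves the first of them, the \textit{a priori} bound. Section \ref{sec4} proves the second, on the Galerkin flow.

\subsection{Notation}
Implicit constants in $\lesssim$ are absolute unless indicated by a subscript. We normalize Fourier coefficients so that $\|f\|_{H^s}^2=\sum_n\langle n\rangle^{2s}|\widehat f(n)|^2$. The letters $N,N_j,K,K_0$ denote dyadic numbers $1,2,4,\dots$.

Fix a radial $\varphi\in C_c^\infty(\R^3;[0,1])$ that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Let $P_{\le N}$ be the multiplier $\varphi(n/N)$, let $P_1=P_{\le1}$, and let $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We write $f_N=P_Nf$, $f_{\le N}=P_{\le N}f$ and $f_{>N}=f-f_{\le N}$. The Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{LP}
\|f_{\le K}\|_{L^6}^2\lesssim\sum_{N\le K}\|f_N\|_{L^6}^2,
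\qquad
\sum_N\|f_N\|_{L^{6/5}}^2\lesssim\|f\|_{L^{6/5}}^2 .
\end{equation}

For $Q\subset\Z^3$ let $\Pi_Q$ be the sharp Fourier projection onto $Q$. For $L\in\N$ let $\Pi_L$ be the projection onto $\{|n|_\infty\le L\}$, and let $E_L$ be its range. By the theorem of M.~Riesz, the operators $\Pi_L$ are uniformly bounded on $L^p(\T^3)$ and converge strongly to the identity when $1<p<\infty$.

If $u\in C_tH^{1/2}_x$ solves \eqref{cnls}, then $F(u)\in C_tL^1_x$. Hence each Fourier coefficient of $u$ is $C^1$ in time, and Duhamel's formula holds for every bounded range of frequencies.

\subsection{AI disclosure}
This paper, including its proofs, was written by an AI system. It has not been refereed.

\section{Proof of Theorem \ref{main thm}}\label{sec2}
Consider the ordinary differential equation
\begin{equation}\label{galerkin}
\pt_tz=A_L(z),\qquad A_L(z)=i\Delta z-i\Pi_LF(z),
\end{equation}
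on the finite-dimensional real vector space $E_L$. The vector field is polynomial and the equation conserves $\|z\|_{L^2}$. It therefore has a global flow $\Phi^L_t(f)$, which is smooth in $(t,f)$. We write $D\Phi^L_t(f)$ for the real derivative in $f$. The theorem rests on the following two statements.

\begin{proposition}\label{prop 2.1}
If $J$ is a compact interval and $u\in C(J;H^{1/2}(\T^3))$ is a distributional solution of \eqref{cnls}, then $u\in L^2_tL^6_x(J)$.
\end{proposition}

\begin{proposition}\label{prop 2.2}
For every compact set $\mathcal K\subset H^{1/2}(\T^3)$ there is $h>0$ such that
\[
\|D\Phi^L_t(\Pi_Lf)g\|_{H^{-1/2}}\le2\|g\|_{H^{-1/2}}
\]
for all $L\in\N$, $f\in\mathcal K$, $g\in E_L$ and $0\le t\le h$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main thm}]
By time translation and the symmetry $u(t)\mapsto\overline{u(-t)}$, it suffices to treat $I=[0,T]$ and $t_0=0$. Let $h$ be given by Proposition \ref{prop 2.2} for the compact set $\mathcal K=u(I)\cup v(I)$.

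The function $\Pi_Lu$ solves \eqref{galerkin} up to an error:
\[
\pt_t\Pi_Lu=A_L(\Pi_Lu)+e_L,\qquad e_L=-i\Pi_L\bigl(F(u)-F(\Pi_Lu)\bigr).
\]
Since $\|u\|_{L^{9/2}_x}^3\le\|u\|_{L^3_x}\|u\|_{L^6_x}^2$, Proposition \ref{prop 2.1} shows that $u\in L^3_tL^{9/2}_x$. By dominated convergence, $\Pi_Lu\to u$ in that space, and hence $F(\Pi_Lu)\to F(u)$ in $L^1_tL^{3/2}_x$. As $L^{3/2}\hookrightarrow H^{-1/2}$, we obtain
\begin{equation}\label{error}
\|e_L\|_{L^1_tH^{-1/2}_x(I)}\longrightarrow0\qquad\text{as }L\to\infty.
\end{equation}

Differentiating $\Phi^L_{t+r}=\Phi^L_t\circ\Phi^L_r$ at $r=0$ gives $\pt_t\Phi^L_t(f)=D\Phi^L_t(f)A_L(f)$. Therefore
\[
\frac{d}{dr}\Phi^L_{t-r}(\Pi_Lu(r))=D\Phi^L_{t-r}(\Pi_Lu(r))\,e_L(r).
\]
For $0\le t\le\min\{h,T\}$ we integrate over $r\in[0,t]$ and use Proposition \ref{prop 2.2} and \eqref{error}:
\[
\|\Pi_Lu(t)-\Phi^L_t(\Pi_Lu(0))\|_{H^{-1/2}}\le2\|e_L\|_{L^1_tH^{-1/2}_x(I)}\longrightarrow0.
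\]
Thus $u(t)=\lim_{L\to\infty}\Phi^L_t(\Pi_Lu(0))$ in $H^{-1/2}$. The same formula holds for $v$, so $u=v$ on $[0,\min\{h,T\}]$. Finitely many repetitions, with the same $h$, cover $I$.
\end{proof}

\section{Proof of Proposition \ref{prop 2.1}}\label{sec3}
We may assume that $0<|J|\le1$. In this section, space-time norms are taken over $J\times\T^3$ unless another interval is shown. We need two lemmas about the quantities $X_K$ and $m_K$ from \eqref{def X}.

\begin{lemma}[Low--high Strichartz estimate]\label{lem linear}
Let $u\in C(J;H^{1/2})$ solve $(i\pt_t+\Delta)u=G_1+G_2$, where $G_1\in L^2_tL^{6/5}_x$ and $G_2\in L^2_tL^1_x$. Then, for every $K$,
\[
X_K(u)\lesssim\|u\|_{L^\infty_tH^{1/2}_x}+\|G_1\|_{L^2_tL^{6/5}_x}+K^{1/2}\|G_2\|_{L^2_tL^1_x}.
\]
\end{lemma}

\begin{lemma}[Refined Sobolev inequality, cf.\ \cite{GMO}]\label{lem sobolev}
For $f\in H^{1/2}(\T^3)$ and every $K$,
\[
\|f_{>K}\|_{L^3}^3\lesssim m_K(f)\sum_{N>K}N\|f_N\|_{L^2}^2 .
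\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop 2.1}]
Put
\[
R=\|u\|_{L^\infty_tH^{1/2}_x},\qquad
\vare_K^2=\sup_{t\in J}\sum_{N>K}N\|u_N(t)\|_{L^2}^2 .
\]
Since $u(J)$ is compact in $H^{1/2}$, the numbers $\vare_K$ decrease to $0$. Bernstein's inequality gives $m_K(u(t))\lesssim R$ and $\|u_{\le K}(t)\|_{L^6}\lesssim K^{1/2}R$. In particular, $X_K(u)$ is finite.

Let $K\ge K_0$, with $K_0$ to be chosen. Split $F(u)=G_1+G_2$, where
\[
G_1=F(u)\,\mathbf 1_{\{|u_{>K}|\le|u_{\le K}|\}},\qquad
G_2=F(u)\,\mathbf 1_{\{|u_{>K}|>|u_{\le K}|\}} .
\]
Then $|G_2|\le8|u_{>K}|^3$, and Lemma \ref{lem sobolev} gives, at each time,
\begin{equation}\label{G2}
\|G_2\|_{L^1_x}\lesssim\vare_{K_0}^2\,m_K(u).
\end{equation}
Likewise $|G_1|\le8|u_{\le K}|^3\le16\bigl(|u_{\le K_0}|^2+|u_{\le K}-u_{\le K_0}|^2\bigr)|u_{\le K}|$. By the H\"older, Bernstein and Sobolev inequalities,
\begin{equation}\label{G1}
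\begin{aligned}
\|G_1\|_{L^{6/5}_x}
&\lesssim\|u_{\le K_0}\|_{L^4_x}^2\|u_{\le K}\|_{L^3_x}
+\|u_{\le K}-u_{\le K_0}\|_{L^3_x}^2\|u_{\le K}\|_{L^6_x}\\
&\lesssim K_0^{1/2}R^3+\vare_{K_0}^2\|u_{\le K}\|_{L^6_x}.
\end{aligned}
\end{equation}
Inserting \eqref{G2} and \eqref{G1} into Lemma \ref{lem linear}, we find
\[
X_K(u)\le C\bigl(R+K_0^{1/2}R^3\bigr)+C\vare_{K_0}^2X_K(u)
\]
with an absolute constant $C$. Choose $K_0$ so that $C\vare_{K_0}^2\le1/2$. Because $X_K(u)$ is finite, it follows that
\[
\|u_{\le K}\|_{L^2_tL^6_x}\le X_K(u)\le2C\bigl(R+K_0^{1/2}R^3\bigr)\qquad\text{for all }K\ge K_0 .
\]
Letting $K\to\infty$ and using Fatou's lemma, we conclude that $u\in L^2_tL^6_x$.
\end{proof}

It remains to prove the two lemmas.

\subsection{Low--high Strichartz estimate}
We start from the standard short-time estimates of \cite{BGT}, and recall their proof on the torus.

\begin{lemma}[Short-time estimates]\label{lem short}
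For $0<|t|\le N^{-1}$,
\begin{equation}\label{dispersive}
\|e^{it\Delta}P_{\le2N}^2f\|_{L^\infty}\lesssim\min\{N^3,|t|^{-3/2}\}\|f\|_{L^1}.
\end{equation}
If $J'$ is an interval of length at most $N^{-1}$ and $t_*\in J'$, then
\begin{equation}\label{endpoint}
\Bigl\|e^{i(t-t_*)\Delta}f_N-i\int_{t_*}^te^{i(t-s)\Delta}G_N(s)\,ds\Bigr\|_{L^2_tL^6_x(J')}
\lesssim\|f_N\|_{L^2}+\|G_N\|_{L^2_tL^{6/5}_x(J')}.
\end{equation}
\end{lemma}

\begin{proof}
By Poisson summation, the convolution kernel in \eqref{dispersive} is $\sum_{\ell\in\Z^3}k(x+2\pi\ell)$, where
\[
k(y)=(2\pi)^{-3}\int_{\R^3}e^{iy\cdot\xi-it|\xi|^2}\varphi(\xi/2N)^2\,d\xi .
\]
The trivial bound and the dispersive estimate on $\R^3$ give $|k|\lesssim\min\{N^3,|t|^{-3/2}\}$. On the support of the integrand we have $|2t\xi|\le8$. So for $|y|\ge16$, integration by parts gives $|k(y)|\lesssim N^3(N|y|)^{-4}$, and these terms sum to $O(1)$. This proves \eqref{dispersive}.

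The theorem of Keel and Tao \cite[Theorem 1.2]{KT} states in particular the following. Suppose that the operators $U(t)$ are uniformly bounded on $L^2$ and that $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-3/2}$. Then
\[
\|U(t)f\|_{L^2_tL^6_x}\lesssim\|f\|_{L^2},\qquad
\Bigl\|\int_{s<t}U(t)U(s)^*G(s)\,ds\Bigr\|_{L^2_tL^6_x}\lesssim\|G\|_{L^2_tL^{6/5}_x}.
\]
By \eqref{dispersive}, this applies to $U(t)=\mathbf 1_{J'\cap[t_*,\infty)}(t)\,e^{it\Delta}P_{\le2N}$. Since $P_{\le2N}P_N=P_N$, we obtain \eqref{endpoint} to the right of $t_*$. Time reversal gives it to the left.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem linear}]
For each $N$, divide $J$ into $N$ intervals $J_1,\dots,J_N$ of equal length. Let $t_j$ minimize $\|u_N(t)\|_{L^2}$ on the closure of $J_j$, so that
\begin{equation}\label{good times}
\sum_{j=1}^N\|u_N(t_j)\|_{L^2}^2\le\frac{N}{|J|}\int_J\|u_N(t)\|_{L^2}^2\,dt .
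\end{equation}
By Duhamel's formula, $u_N=a_N+b_N$, where for $t\in J_j$
\begin{align*}
a_N(t)&=e^{i(t-t_j)\Delta}u_N(t_j)-i\int_{t_j}^te^{i(t-s)\Delta}P_NG_1(s)\,ds,\\
b_N(t)&=-i\int_{t_j}^te^{i(t-s)\Delta}P_NG_2(s)\,ds .
\end{align*}
Set $\alpha(t)=\bigl(\sum_N\|a_N(t)\|_{L^6}^2\bigr)^{1/2}$ and $\beta(t)=\mathbf 1_J(t)\|G_2(t)\|_{L^1}$. We square \eqref{endpoint}, sum over $j$ and $N$, and use \eqref{good times} and \eqref{LP}. This gives
\begin{equation}\label{alpha}
\|\alpha\|_{L^2(J)}\lesssim\|u\|_{L^\infty_tH^{1/2}_x}+\|G_1\|_{L^2_tL^{6/5}_x}.
\end{equation}

\emph{Low frequencies.} By \eqref{endpoint}, summed over $j$, and Bernstein's inequality,
\[
\|b_N\|_{L^2_tL^6_x}\lesssim\|P_NG_2\|_{L^2_tL^{6/5}_x}\lesssim N^{1/2}\|\beta\|_{L^2}.
\]
Summing the squares over $N\le K$ and using \eqref{LP}, we get
\begin{equation}\label{low}
\|u_{\le K}\|_{L^2_tL^6_x}\lesssim\|\alpha\|_{L^2}+K^{1/2}\|\beta\|_{L^2}.
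\end{equation}

\emph{High frequencies.} Let $\kappa(t)=\min\{1,|t|^{-3/2}\}$. Since $P_N=P_{\le2N}^2P_N$ is uniformly bounded on $L^1$, \eqref{dispersive} gives
\[
N^{-1}\|b_N(t)\|_{L^\infty}\lesssim\int_\R N^2\kappa\bigl(N^2(t-s)\bigr)\beta(s)\,ds\lesssim\mathcal M\beta(t).
\]
Here $\mathcal M$ is the Hardy--Littlewood maximal operator on $\R$. The last step holds because $\kappa$ is even, integrable and nonincreasing in $|t|$. For $N>K$, Bernstein's inequality also gives
\[
N^{-1}\|a_N(t)\|_{L^\infty}\lesssim N^{-1/2}\|a_N(t)\|_{L^6}\le K^{-1/2}\alpha(t).
\]
Neither bound depends on $N$, so $K^{1/2}m_K(u(t))\lesssim\alpha(t)+K^{1/2}\mathcal M\beta(t)$. As $\mathcal M$ is bounded on $L^2(\R)$,
\begin{equation}\label{high}
K^{1/2}\|m_K(u)\|_{L^2_t}\lesssim\|\alpha\|_{L^2}+K^{1/2}\|\beta\|_{L^2}.
\end{equation}
The lemma follows from \eqref{alpha}, \eqref{low} and \eqref{high}.
\end{proof}

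\subsection{Refined Sobolev inequality}
\begin{proof}[Proof of Lemma \ref{lem sobolev}]
Let $c_N=N^{1/2}\|f_N\|_{L^2}$. We expand the cube and put the factor of lowest frequency in $L^\infty$:
\begin{align*}
\|f_{>K}\|_{L^3}^3
&\le6\sum_{N_1\ge N_2\ge N_3>K}\|f_{N_1}\|_{L^2}\|f_{N_2}\|_{L^2}\,N_3\,m_K(f)\\
&\le12\,m_K(f)\sum_{N_1\ge N_2>K}\Bigl(\frac{N_2}{N_1}\Bigr)^{1/2}c_{N_1}c_{N_2}.
\end{align*}
By Schur's test, the last sum is $\lesssim\sum_{N>K}c_N^2$.
\end{proof}

\section{Proof of Proposition \ref{prop 2.2}}\label{sec4}
Throughout this section $0<\tau\le1$. Functions are defined on $[0,\tau]$, are right-continuous in time, and take values in $E_L$. No implicit constant depends on $\tau$ or $L$. We use the norms
\begin{align*}
\|\gamma\|_{V^2}^2&=\sup_{0\le t_0<\dots<t_m\le\tau}\Bigl(|\gamma(t_0)|^2+\sum_{k=1}^m|\gamma(t_k)-\gamma(t_{k-1})|^2\Bigr)\qquad(\gamma\text{ scalar}),\\
\|z\|_{Y^s}^2&=\sum_n\langle n\rangle^{2s}\bigl\|e^{it|n|^2}\widehat z(t,n)\bigr\|_{V^2}^2 .
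\end{align*}
Up to absolute constants, $Y^s$ is the norm of Herr, Tataru and Tzvetkov \cite{HTT}. Directly from the definition, $\|z\|_{L^\infty_tH^s_x}\le\|z\|_{Y^s}$ and $\|e^{it\Delta}f\|_{Y^s}=\|f\|_{H^s}$. For a continuous function $G$ on $[0,\tau]\times\T^3$, not necessarily $E_L$-valued, put
\[
\|G\|_{\mathcal N^s}=\sup_{\|\phi\|_{Y^{-s}}\le1}\Bigl|\int_0^\tau\!\!\int_{\T^3}G\,\overline\phi\,dx\,dt\Bigr| .
\]

\begin{lemma}[Duhamel estimate, {\cite[Proposition 2.11]{HTT}}]\label{lem duhamel}
If $z\in C^1([0,\tau];E_L)$ solves $(i\pt_t+\Delta)z=\Pi_LG$, then for every $s\in\R$
\[
\|z\|_{Y^s}\le\|z(0)\|_{H^s}+C\|G\|_{\mathcal N^s}.
\]
\end{lemma}

\begin{lemma}[Trilinear estimates]\label{lem trilinear}
Let $s=\pm1/2$. Let $G$ be the product of continuous functions $z_1$, $z_2$, $z_3$, where any factor may be conjugated. Then
\begin{align}
\|G\|_{\mathcal N^s}&\lesssim\|z_1\|_{Y^{1/2}}\|z_2\|_{Y^{1/2}}\|z_3\|_{Y^s},\label{tri rough}\\
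\|G\|_{\mathcal N^s}&\lesssim\tau\,\|z_1\|_{L^\infty_tC^1_x}\|z_2\|_{L^\infty_tC^1_x}\|z_3\|_{Y^s}.\label{tri smooth}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop 2.2}]
Let $R=1+\sup_{f\in\mathcal K}\|f\|_{H^{1/2}}$ and $\vare=c/R$, where $c\in(0,1/3)$ is a small absolute constant. By compactness there is $K$ such that $\|f-\Pi_Kf\|_{H^{1/2}}\le\vare$ for all $f\in\mathcal K$. Set
\[
h=\vare^2K^{-4}R^{-2}.
\]
Given $f\in\mathcal K$ and $L\in\N$, write
\[
z(t)=\Phi^L_t(\Pi_Lf)=a(t)+y(t),\qquad a(t)=e^{it\Delta}\Pi_K\Pi_Lf .
\]
Then $\|a\|_{Y^{1/2}}\le R$, $\|a\|_{L^\infty_tC^1_x}\lesssim K^2R$ and $\|y(0)\|_{H^{1/2}}\le\vare$. Moreover, $(i\pt_t+\Delta)y=\Pi_LF(a+y)$.

We first show that $y$ stays small. Let $\rho(\tau)$ be the $Y^{1/2}$ norm of $y$ on $[0,\tau]$. Extending the interval from $\tau$ to $\tau'$ increases the $V^2$ norm of a $C^1$ function $\gamma$ by at most $(\tau'-\tau)\|\gamma'\|_{L^\infty}$. Since $y$ has finitely many modes, $\rho$ is therefore continuous and $\rho(0+)\le\vare$.

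Every term in the expansion of $F(a+y)$ has at least two factors $a$ or at least two factors $y$. We use \eqref{tri smooth} in the first case and \eqref{tri rough} in the second. For $\tau\le h$, Lemma \ref{lem duhamel} then gives
\[
\rho(\tau)\le\vare+C\bigl(\vare^2+\rho(\tau)^2\bigr)\bigl(R+\rho(\tau)\bigr).
\]
If $\rho(\tau)\le3\vare$ and $c$ is small, the right side is at most $\vare+20CR\vare^2\le2\vare$. By continuity, $\rho(h)\le2\vare$.

Now let $w(t)=D\Phi^L_t(\Pi_Lf)g$. This function solves
\[
(i\pt_t+\Delta)w=\mu\Pi_L\bigl(2|z|^2w+z^2\overline w\bigr),\qquad w(0)=g .
\]
Expand $z=a+y$ and take $s=-1/2$. We use \eqref{tri smooth} for the terms with two factors $a$, and \eqref{tri rough} for the others, each of which contains a factor $y$. On $[0,h]$ we obtain
\[
\|w\|_{Y^{-1/2}}\le\|g\|_{H^{-1/2}}+C'(\vare^2+R\vare)\|w\|_{Y^{-1/2}} .
\]
The norm of $w$ is finite because $w\in C^1([0,h];E_L)$. For small $c$ we have $C'(\vare^2+R\vare)\le1/2$, and so $\|w\|_{L^\infty_tH^{-1/2}_x}\le\|w\|_{Y^{-1/2}}\le2\|g\|_{H^{-1/2}}$.
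\end{proof}

Both lemmas are of a standard kind. We include their proofs for completeness.

\subsection{Duhamel estimate}
\begin{proof}[Proof of Lemma \ref{lem duhamel}]
After subtracting $e^{it\Delta}z(0)$ we may assume that $z(0)=0$. Let $\gamma_n(t)=e^{it|n|^2}\widehat z(t,n)$, so that $i\gamma_n'=e^{it|n|^2}\widehat G(t,n)$ for $|n|_\infty\le L$. For each such $n$ choose times $0\le t_{n,0}<\dots<t_{n,m_n}\le\tau$, and put $t_{n,-1}=0$. Define
\[
d_{n,k}=\gamma_n(t_{n,k})-\gamma_n(t_{n,k-1}),\qquad
\widehat\phi(t,n)=\langle n\rangle^{2s}e^{-it|n|^2}\sum_{k=0}^{m_n}d_{n,k}\mathbf 1_{[t_{n,k-1},t_{n,k})}(t).
\]
With $S=\sum_{n,k}\langle n\rangle^{2s}|d_{n,k}|^2$, we have $\iint G\overline\phi=iS$ and $\|\phi\|_{Y^{-s}}\lesssim S^{1/2}$. Hence $S^{1/2}\lesssim\|G\|_{\mathcal N^s}$. The supremum of $S^{1/2}$ over all choices of times is $\|z\|_{Y^s}$.
\end{proof}

\subsection{Trilinear estimates}
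We use the scale-invariant Strichartz estimate of Killip and Vi\c{s}an \cite[Theorem 1.1 and Section 1.1]{KV}, which builds on \cite{Bourgain,BD}. It states that if $p>10/3$ and the spatial frequencies of $z$ lie in a cube of side $M\ge1$, with any center, then
\begin{equation}\label{strichartz}
\|z\|_{L^p([0,\tau]\times\T^3)}\lesssim_pM^{\frac32-\frac5p}\|z\|_{Y^0}.
\end{equation}
The decomposition into cubes below follows \cite{Bourgain,HTT,KV}.

\begin{proof}[Proof of Lemma \ref{lem trilinear}]
Multiplication by a $C^1$ function is bounded on $H^s$ for $|s|\le1$. Together with $\|z\|_{L^\infty_tH^s_x}\le\|z\|_{Y^s}$, this gives \eqref{tri smooth}.

Let $\widetilde z_j$ denote $z_j$ or $\overline{z_j}$. Then \eqref{tri rough} follows from the symmetric estimate
\begin{equation}\label{quad}
\Bigl|\int_0^\tau\!\!\int_{\T^3}\widetilde z_1\widetilde z_2\widetilde z_3\widetilde z_4\,dx\,dt\Bigr|
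\lesssim\prod_{j=1}^4\|z_j\|_{Y^{s_j}},
\end{equation}
in which one of the $s_j$ equals $-1/2$ and the other three equal $1/2$. Decompose each $z_j$ into dyadic pieces, and let $\Lambda$ be the integral with $z_j$ replaced by $P_{N_j}z_j$. By symmetry we need only sum over $N_1\ge N_2\ge N_3\ge N_4$. In this range $\Lambda=0$ unless $N_1\sim N_2$.

Partition $\Z^3$ into cubes of side $N_3$. The pieces $\Pi_QP_{N_1}z_1$ and $\Pi_{Q'}P_{N_2}z_2$ can contribute to $\Lambda$ only if $Q'$ lies within distance $O(N_3)$ of $Q$ or of $-Q$. So each cube has $O(1)$ partners. Apply H\"older's inequality with exponents $(\frac{18}5,\frac{18}5,\frac{18}5,6)$, for which the powers in \eqref{strichartz} are $(\frac19,\frac19,\frac19,\frac23)$. Then sum over the cubes by Cauchy--Schwarz, using $\sum_Q\|\Pi_Qz\|_{Y^0}^2=\|z\|_{Y^0}^2$. The result is
\[
|\Lambda|\lesssim N_3^{1/3}N_4^{2/3}\prod_{j=1}^4\|P_{N_j}z_j\|_{Y^0}.
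\]

Put $c_j(N)=N^{s_j}\|P_Nz_j\|_{Y^0}$, so that $\|c_j\|_{\ell^2}\lesssim\|z_j\|_{Y^{s_j}}$. Whichever exponent is the negative one,
\[
\prod_{j=1}^4N_j^{-s_j}\le N_1(N_1N_2N_3N_4)^{-1/2}\lesssim(N_3N_4)^{-1/2}.
\]
The sum of the $|\Lambda|$ is thus bounded by a constant times
\[
\sum_{N_1\sim N_2}c_1(N_1)c_2(N_2)\sum_{N_3\ge N_4}\Bigl(\frac{N_4}{N_3}\Bigr)^{1/6}c_3(N_3)c_4(N_4).
\]
Cauchy--Schwarz in the first sum and Schur's test in the second give \eqref{quad}.
\end{proof}

\end{document}
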